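\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\bbR}{\mathbb R}
\newcommand{\p}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\Q}{\mathbb Q}
\newcommand{\cD}{\mathcal D}
\newcommand{\cG}{\mathcal G}
\newcommand{\DT}{\operatorname{DT}}
\newcommand{\Reg}{\operatorname{Reg}}
\newcommand{\rad}{\operatorname{rad}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Past}{\operatorname{Past}}
\newcommand{\Fut}{\operatorname{Fut}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\title{The Exact Cost of Memoryless Walks\\ in a Random Delaunay Triangulation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Greedy routing and the visibility walk are the standard ways of finding a point
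in a Delaunay triangulation. On random input only the order of their cost was
known, and only in the plane. We find the asymptotic cost in every fixed
dimension, for a class of memoryless rules that contains greedy routing and the
usual versions of the visibility walk. Given $n$ uniform points in a convex
domain of volume $n$, with high probability every query at distance $L$ from its
starting point costs $\mu L\pm(1+\sqrt L)\log^{O(1)}n$, provided that both
points avoid a thin layer along the boundary. The constant $\mu$ is
deterministic, and the number of steps obeys a central limit theorem. As a
consequence, in Borgwardt's model of random linear programs in fixed dimension,
we obtain the asymptotic number of pivots of the simplex method under Dantzig's
rule, steepest edge, Bland's rule and Random-Edge. The proofs rest on a finite
configuration of sites that forces every improving path through one known state.
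\end{abstract}

\section{Introduction}

To locate a point $q$ in a Delaunay triangulation, or to send a packet towards
it, one usually walks. \emph{Greedy routing} moves to the neighbouring site
closest to $q$. The \emph{visibility walk} leaves the current simplex through a
facet that separates it from $q$. Both are simple to implement and hard to
analyse on random input, since each step depends on sites that earlier steps have
already examined. Broutin, Devillers and Hemsley~\cite{BDH} posed their analysis
as an open problem, and studied instead the \emph{cone walk}, whose steps can be
made independent. In this paper we show that the standard walks also forget
their past, at suitable random times, and we use this to determine their cost.

\subsection{Definitions}

Fix $d\ge2$, and let $\DT(X)$ be the Delaunay triangulation of a set
$X\subset\bbR^d$ of \emph{sites} in general position. We write $B(x,r)$ for a
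closed ball, and call it \emph{empty} if its interior contains no site. There
are two kinds of walk.
\begin{itemize}
\item The \emph{states} of a \emph{vertex walk} are the sites, and it moves along
edges. A state $\sigma$ has \emph{position} $p(\sigma)=\sigma$ and radius
$\rad(\sigma)=0$. Its \emph{view} consists of $\sigma$ and its neighbours.
\item The states of a \emph{visibility walk} are the $d$-simplices, and it moves
across facets. Here $p(\sigma)$ and $\rad(\sigma)$ are the circumcentre and
circumradius, and the view consists of the vertices of $\sigma$.
\end{itemize}
A move is \emph{improving} if it decreases the power
$\pi_q(\sigma)=\|p(\sigma)-q\|^2-\rad(\sigma)^2$. The powers of two adjacent
states agree on a hyperplane, namely the bisector of the two sites or the
hyperplane of the shared facet. The move is improving exactly when $q$ lies
beyond this hyperplane (see~\cite{Ede90}). A walk makes improving moves for as
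long as it can. It therefore never repeats a state, and it ends at the site
nearest to $q$ or at a simplex containing $q$.

A \emph{rule} selects one of the improving moves. To allow for randomised rules,
we give every site a \emph{mark} and every state a \emph{seed}, all independent
and uniform in $[0,1]$. We call a rule \emph{linear} if it has the following
form. From the view, its marks and the seed, it lists some oriented hyperplanes.
Their number is polynomial in the size of the view, each meets the convex hull of
the view, and they include the hyperplanes that decide which moves are improving.
The rule then chooses a move from these data and from the side of each hyperplane
on which $q$ lies. The procedure is measurable and commutes with isometries. If
$q$ lies on a listed hyperplane, any improving move is allowed.

Greedy routing is linear, and so is moving to a random improving neighbour. The
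following versions of the visibility walk are linear. Among the facets that
separate $\sigma$ from $q$, cross
\begin{enumerate}
\item[(V1)] a uniformly random one (the stochastic walk of~\cite{DPT02});
\item[(V2)] the one opposite the vertex with the smallest mark;
\item[(V3)] the one opposite the vertex for which the barycentric coordinate of
$q$ is most negative;
\item[(V4)] the one whose hyperplane is farthest from $q$.
\end{enumerate}
In (V3) and (V4), the hyperplanes that compare two facets pass through the
centroid and the incentre of $\sigma$, respectively.

The \emph{curve} of a walk is the polygonal line through its positions. Its
\emph{cost} $T$ is any one of three quantities: the number of steps, the total
size of the views from which steps are taken, or the length of the curve.

\subsection{Previous results}

\paragraph{Walks guided by a segment.}
The straight walk visits the simplices that meet a given segment. In the plane
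its expected cost is $O(\sqrt n)$~\cite{DLM04,BD06}, and the leading constant is
known~\cite{CD}. The expected length of the path dual to the Voronoi cells met by
a segment is known in all dimensions~\cite{BTZ00,EN}. For these walks, one can
tell whether a state is visited without following the walk.

\paragraph{Memoryless walks.}
Greedy routing is not competitive on worst-case Delaunay
triangulations~\cite{BM04}. The closest result to ours is due to Devillers and
Hemsley~\cite{DH16}. They used percolation to prove that greedy routing, compass
routing and all visibility walks take $O(\sqrt n)$ steps in a window of area $n$
of a planar Poisson--Delaunay triangulation. Our Lemma~\ref{lem:conf} follows
their approach, and uses lattice animals as in~\cite{CGGK93}. We know of no
earlier law of large numbers or limit law for these walks, and of no bound of the
right order for $d\ge3$.

\paragraph{Navigation on a Poisson process.}
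Renewal structures are known for the radial spanning tree, the directed spanning
forest, small-world navigation and navigation by
cones~\cite{BB07,Bor08,CSST21,GS25,GJJ24}. Each is built for a specific rule. We
take from~\cite{BB07,Bor08} the idea of comparing a distant target with a
direction. We take from Sznitman and Zerner~\cite{SZ99} the idea of cutting a
path at times after which it never looks back.

\paragraph{The simplex method.}
For linear programs in $d+1$ variables with $n$ constraints uniform on the
sphere, Borgwardt~\cite{Bor87} showed that the shadow vertex rule takes
$O(n^{1/d})$ pivots on average when $d$ is fixed. The diameter of the feasible
polytope has this order as well~\cite{BDGHL22}. As far as we know, the order of
the number of pivots in this model was open for the four rules treated below.

\subsection{Contributions}

Fix a dimension $d\ge2$, a linear rule and one of the three costs. The constant
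$\mu\in(0,\infty)$ below depends only on these choices, and is defined
in~\eqref{eq:mu}. Our first theorem treats all queries at once. Let $\cD$ be a
convex body of volume $1$, and let $\cD_n=n^{1/d}\cD$.

\begin{theorem}\label{thm:all}
Let $X_n$ consist of $n$ independent uniform points in $\cD_n$. There is a
constant $C$ such that, for $n$ large enough, the following holds with
probability at least $1-1/n$. For every state $\sigma$ of $\DT(X_n)$ and every
$q$ such that $p(\sigma)$ and $q$ lie in $\cD_n$ at distance at least
$n^{1/(2d)}\log^Cn$ from its boundary, the walk from $\sigma$ to $q$ has cost
\[
T=\mu L\pm(1+\sqrt L)\log^Cn,\qquad\text{where } L=\|p(\sigma)-q\|.
\]
\end{theorem}

In particular, long greedy routes all have asymptotically the same stretch. The
next theorem gives the fluctuations of a single query. It shows that the term
$\sqrt L$ in Theorem~\ref{thm:all} is needed for the number of steps.

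\begin{theorem}\label{thm:clt}
Let $X$ be a Poisson process of intensity $1$ in $\bbR^d$. Start from the site
nearest to $z$, or from the simplex containing $z$, and let $T$ be the cost of
the walk to $q$. There are constants $C$ and $v\ge0$ such that, as
$L=\|z-q\|\to\infty$,
\[
\E\,T=\mu L+O(\log^CL)\qquad\text{and}\qquad
\frac{T-\mu L}{\sqrt L}\xrightarrow{\ \mathrm{law}\ }\mathcal N(0,v^2).
\]
For the two integer-valued costs, $v>0$.
\end{theorem}

Finally, let $a_1,\dots,a_n$ be independent and uniform on the unit sphere
$S^d\subset\bbR^{d+1}$, let $\mathbf c$ be a fixed unit vector, and consider the
program
\begin{equation}\label{eq:lp}
\text{maximise }\langle\mathbf c,x\rangle\quad\text{subject to}\quad
\langle a_i,x\rangle\le1\quad(1\le i\le n).
\end{equation}

\begin{theorem}\label{thm:lp}
Run the simplex method on~\eqref{eq:lp} with Random-Edge, Bland's rule, Dantzig's
rule or steepest edge. Let $\mu$ be the constant for the number of steps of
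\textup{(V1)}, \textup{(V2)}, \textup{(V3)} or \textup{(V4)}, respectively. There
is $\varepsilon>0$ such that, for $n$ large enough and with probability at least
$1-1/n$, the number of pivots from every vertex $x$ is
\[
\mu\,\theta(x)\,\big(n/|S^d|\big)^{1/d}+O(n^{1/d-\varepsilon}),
\]
where $\theta(x)\in[0,\pi]$ is the angle between $x$ and $\mathbf c$, and $|S^d|$
is the area of the sphere.
\end{theorem}

\begin{remark}
We obtain no closed form for $\mu$ and no useful control of its dependence on
$d$. Theorem~\ref{thm:all} leaves out a boundary layer, which occupies a vanishing
fraction of the domain. Compass routing is not covered, since its moves need not
be improving.
\end{remark}

\subsection{Layout of the paper}

Section~\ref{sec:geom} is deterministic and constructs a \emph{gate}, a
configuration that captures every improving path. In Section~\ref{sec:poisson}
we show that a walk in a Poisson--Delaunay triangulation meets gates frequently
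and renews at some of them, and we prove Theorem~\ref{thm:clt}.
Section~\ref{sec:worst} passes from one query to all queries and proves
Theorem~\ref{thm:all}. Theorem~\ref{thm:lp} is proved in Section~\ref{sec:lp}.
Throughout, $c$ and $C$ are positive constants that may change from line to line.
They never depend on the target or on the starting point.

\section{Geometric properties of the walks}\label{sec:geom}

\subsection{Levels and regions}

Besides points, we allow a unit vector $e$ as a \emph{target}. The rule then acts
as it does for the point $te$ with $t$ large, and we call $e$ a
\emph{direction}. For a point target and a direction, respectively, put
\[
\varphi(x)=\|x-q\|,\quad\lambda(\sigma)=\sqrt{\max(\pi_q(\sigma),0)};
\qquad\quad
\varphi(x)=-\langle x,e\rangle,\quad\lambda(\sigma)=\varphi(p(\sigma)).
\]
The \emph{level} $\lambda$ does not increase along an improving path, and its
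decrease is the \emph{loss} of the path. For a path $\sigma_0,\sigma_1,\dots$ we
write $p_i=p(\sigma_i)$, and we say that the path starts at $p_0$.

The \emph{region} $\Reg(\sigma)$ of a simplex is its circumball. The region of a
site is the union of the circumballs of its incident simplices. In both cases it
is a union of empty balls containing $p(\sigma)$. Let $h(x)$ be the supremum of
the radii of the empty balls containing $x$. We use four elementary facts.
\begin{enumerate}
\item[(R1)] The sites in $\Reg(\sigma)$ certify that $\sigma$ is a state and
determine its view. Hence whether a walk begins with a given sequence of states
depends only on the sites, marks and seeds in their regions.
\item[(R2)] The regions of consecutive states meet, and the region of the last
state contains $q$.
\item[(R3)] The set $I(\sigma)=\varphi(\Reg(\sigma))$ is an interval containing
$\lambda(\sigma)$, and
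$\lambda(\sigma)\le\varphi(p(\sigma))\le\lambda(\sigma)+\rad(\sigma)$.
\item[(R4)] We have $\rad(\sigma)\le h(p(\sigma))$ and
$\Reg(\sigma)\subset B(p(\sigma),2h(p(\sigma)))$. An empty ball containing $x$ may
be shrunk towards $x$, so whether $h(x)\ge s$ depends only on $X\cap B(x,2s)$.
\end{enumerate}

\subsection{A gate that captures every improving path}

Let $R\ge1$ be a constant, which will be fixed in Lemma~\ref{lem:clean}. For a
point $x$, define
\[
\Past(x)=B(x,R)\cup\{\varphi\ge\varphi(x)+4\},\qquad
\Fut(x)=\bbR^d\setminus\Past(x).
\]
Take coordinates $(y,t)\in\bbR^{d-1}\times\bbR$ with origin $x$ and with the
$t$-axis pointing to the target. We call $t$ the \emph{height}. Given $W$, let
\[
\Gamma(x)=\{(y,t):t\ge-2,\ R+2\le\|(y,t)\|\le W\}.
\]
A \emph{template} is a finite subset of the interior of $\Gamma(x)$. There is a
\emph{gate} at $x$ if $X\cap\Gamma(x)$ is obtained from the template by an
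orthogonal map fixing the axis pointwise, followed by moving each point by less
than $\eta$. A point target is always required to satisfy $\varphi(x)\ge r_0$.

\begin{lemma}[Funnel lemma]\label{lem:funnel}
There are a template, $W\ge R+4$ and $r_0$ such that $\Gamma(x)\subset\Fut(x)$,
and the following holds for all sufficiently small $\eta$. If there is a gate at
$x$, then the highest site of $\Gamma(x)$ (for visibility walks, the simplex on
its $d+1$ highest sites) is a state, called the \emph{exit}. Its position has
height at least $10R$ and a smaller value of $\varphi$ than $x$. Every maximal
improving path starting at $x$ passes through the exit, and all its earlier states
have their regions in $B(x,W)$. This holds whatever the sites outside
$\Gamma(x)$ are.
\end{lemma}

\begin{proof}
We choose in turn a large number $H$, the template and $W$, a small $\eta$, and
a large $r_0$. On $B(x,W)$ the function $\varphi-\varphi(x)$ converges uniformly
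to $-t$ as the target recedes. This gives $\Gamma(x)\subset\Fut(x)$ and the claim
on $\varphi$ at the exit.

\emph{Vertex walks.} Let $U=\{t\ge0,\ \|(y,t)\|\le R+2\}$. The template consists
of the apex $(0,H)$ and of $d$ points at height $-1$, spanning a simplex that
contains the $\frac12$-neighbourhood of $U$. After perturbation, this simplex
contains the $\frac14$-neighbourhood of $U$, and its diameter is less than some
constant $\delta$. Let $u\in U$ be a site and let $z$ be in its Voronoi cell.
Taking the maximum over the vertices $a$ of the simplex,
\[
\tfrac14\|z-u\|\le\max_a\langle z-u,a-u\rangle\le\tfrac12\max_a\|a-u\|^2
\le\tfrac12\delta^2.
\]
So $\Reg(u)\subset B(x,W)$ for $W=R+4+4\delta^2$. Every site on an improving path
from $x$ has $t\ge0$, and the only such sites in $B(x,W)$ are those of $U$ and the
apex. By (R2) the path cannot stop in $U$. Hence it leaves $U$ through the apex.

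\emph{Visibility walks.} Put $\tau=t+1$, $b=R+3$, $s=3\sqrt{bH}$ and $W=10H$. The
template has three parts. The \emph{floor} is a $\frac1{10}$-dense finite subset
of $\{\tau=0,\ b\le\|y\|\le H\}$ in which any $d$ points are affinely independent.
The points $f_1,\dots,f_d$ span a regular $(d-1)$-simplex of circumradius $H$ in
the hyperplane $\tau=H$, centred on the axis. The last point $g$ is on the axis
at $\tau=3H$. The ball through $f_1,\dots,f_d,g$ has its centre at $\tau=7H/4$
and radius $5H/4$. It lies in $\Gamma(x)$ and misses the floor, so these $d+1$
sites form a Delaunay simplex, the exit. All other sites in $B(x,W)$ are floor
sites, \emph{core} sites with $\|y\|,\tau\le b$, or \emph{low} sites with
$\tau<-1$.

Consider the cylinder $Z=\{\|y\|\le3ds,\ \frac12\le\tau\le\frac32H\}$. For a point
of $Z$, the squared distance to the nearest unperturbed $f_i$ is at most
\begin{equation}\label{eq:f}
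H^2+\|y\|^2-\frac{2H\|y\|}{d-1}+(\tau-H)^2\le2H^2,
\end{equation}
because their simplex has inradius $H/(d-1)$. So neither $g$ nor a site outside
$B(x,W)$ is nearest to a point of $Z$, and states with position in $Z$ have their
regions in $B(x,W)$. By (R2) the curve must leave $Z$. We follow it until it does.

The curve consists of Voronoi edges. The function
$z\mapsto\|z-q\|^2-\dist(z,X)^2$ equals the power at Voronoi vertices and is
affine on each edge, so it decreases along the curve. On $Z$ it equals
$\|q\|^2-2\|q\|t+O(H^2)$. For large $r_0$, therefore, the curve never falls more
than $\frac1{10}$ below an earlier height, and it traverses nearly vertical edges
upwards. Both statements are clear for a direction. The curve starts at $\tau=1$,
so it does not leave through the bottom of $Z$.

On the top of $Z$, only the $f_i$ can be nearest sites, by~\eqref{eq:f}. Consider
the curve before any $f_i$ becomes a nearest site. At a point with $\|y\|\ge s$,
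some floor site is within distance $\tau+\frac15$. Low sites are at distance more
than $\tau+1$. Core sites are at squared distance at least
$(s-b)^2+\tau^2-2b\tau\ge\tau^2+bH>(\tau+\frac15)^2$. Thus the curve is on an edge
dual to $d$ floor sites. For small $\eta$, such edges move horizontally by at most
$1/H$ per unit of height. Hence $\|y\|\le s+2$ during this phase.

When some $f_i$ first becomes a nearest site, it is at distance at least $H-s-3$,
while a floor site is within distance $\tau+2b$. For large $H$ it follows that
$\tau\ge H-2s$ from then on. At a point on the side of $Z$ with $\tau\ge H-2s$,
the left-hand side of~\eqref{eq:f} is at most
\[
\tau^2-2H(\tau-H)+81d^2bH-6Hs\le\tau^2-2Hs+81d^2bH<(\tau-b-1)^2,
\]
again for large $H$. So only the $f_i$ can be nearest sites there. A point on a
Voronoi edge has at least $d$ nearest sites, so it would be equidistant from all
the $f_i$. In $Z$ such points are within distance $1$ of the axis. Hence the curve
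cannot reach the side of $Z$. It leaves through the top, along the edge dual to
$f_1,\dots,f_d$, and the upper end of this edge is the position of the exit.
\end{proof}

\section{Walks on Poisson Delaunay}\label{sec:poisson}

In this section $X$ is a Poisson process of intensity $1$ in $\bbR^d$ and the
target is fixed. We first find many times at which the walk has seen nothing
ahead of itself outside a ball of constant radius. At such a time there is a gate
with constant probability, after which the walk may never look back. These
events split the walk into almost independent pieces.

\subsection{Preliminaries}

We include the seed of a site in its mark. To generate the seeds of simplices,
take an independent Poisson process of uniformly marked points in
$\bbR^d\times(0,\infty)$, and give each simplex the mark of the earliest point
falling in it. We call all these data the \emph{environment}. Its restrictions to
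disjoint subsets of $\bbR^d$ are independent, and its law $\p$ is invariant under
isometries. By this invariance, almost surely no listed hyperplane contains the
target point or is parallel to the target direction.

Let $f(\sigma)\ge0$ be determined by $\sigma$ and the environment in
$\Past(p(\sigma))$, and vanish unless $\Reg(\sigma)$ lies in that set. Let
$g(x)\ge0$ be determined by the environment in $\Fut(x)$, and put
$\bar g(x)=\E\,g(x)$. The multivariate Mecke equation \cite[Chapter~4]{LP17},
applied to the sites forming $\sigma$, gives
\begin{equation}\label{eq:mecke}
\E\sum_\sigma f(\sigma)\,g(p(\sigma))=\E\sum_\sigma f(\sigma)\,\bar g(p(\sigma)).
\end{equation}
A union bound over small cubes gives, for $s\ge1$,
\begin{equation}\label{eq:holes}
\p\Big(\sup_{B(o,t)}h\ge s\Big)\le C(1+t)^d\exp(-cs^d).
\end{equation}
We call an event \emph{$\ell$-likely} if it fails with probability at most
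$C\exp(-\ell^c)$. An intersection of $\ell^C$ such events is again $\ell$-likely.
In proving that an event is $\ell$-likely we may assume that $\ell$ is large. Two
cubes of a grid are adjacent if they touch.

\begin{lemma}\label{lem:animal}
Suppose that each cube of a grid is bad with probability at most $\alpha$,
independently for cubes that are pairwise at least $k$ side lengths apart. Given
$\varepsilon>0$, the following holds if $\alpha=\alpha(\varepsilon,k,d)$ is small
enough. For each integer $n\ge1$, with probability at least $1-e^{-n}$, every
connected set of $m$ cubes containing a given cube has at most
$\varepsilon\max(m,n)$ bad cubes.
\end{lemma}

\begin{proof}
By enlarging the set we may assume $m\ge n$. There are at most $C^m$ sets of size
$m$, and each has $2^m$ subsets. A subset of size more than $\varepsilon m$
contains $c\varepsilon m$ independent cubes. The failure probability is thus at
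most $\sum_{m\ge n}(2C\alpha^{c\varepsilon})^m$.
\end{proof}

\subsection{The shape of an improving path}

\begin{lemma}[Confinement lemma]\label{lem:conf}
There is a constant $A$ such that, for every point $o$, it is $\ell$-likely that
all improving paths starting in $B(o,\ell)$ satisfy the following.
\begin{enumerate}
\item[(a)] If the loss is at most $\ell$, the curve meets at most $A\ell$ unit
cubes.
\item[(b)] A state reached with loss $u$ has its position $p$ in
$B(o,C(u+\ell))$, and $h(p)\le(u+\ell)^{1/4}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Use a grid of side $s_0$. By an edge we mean the segment between the positions of
two adjacent states. Set aside the boundedly many cubes within distance $10s_0$ of
a point target. Call any other cube $Q$ bad if $h\ge s_0$ somewhere within
distance $3s_0$ of $Q$, or if some edge meeting $Q$ changes the level by less than
$\delta$.

Suppose that the first alternative fails. Then every edge through a point
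$z\in Q$ lies in $B(z,3s_0)$. Indeed, a Delaunay edge lies in an empty ball
containing $z$. A Voronoi edge has a site within distance $s_0$ of $z$ that is
nearest to all its points, so a point of the edge at distance $3s_0$ from $z$
would have $h>2s_0$. Hence badness depends only on the sites within distance
$5s_0$ of $Q$.

By~\eqref{eq:holes}, the first alternative has small probability for large $s_0$.
When it fails, the least change of level over the finitely many edges meeting $Q$
is a continuous function of the target. It is almost surely positive for each
fixed target. The admissible point targets together with the directions form a
compact set. So the second alternative has small probability for small $\delta$,
uniformly in the target.

Apply Lemma~\ref{lem:animal} with $\varepsilon=\frac12$ and $n=\lceil\ell\rceil$
at each cube meeting $B(o,\ell)$. A curve meeting $m\ge n$ cubes then meets at
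least $m/2-C$ cubes that are neither bad nor set aside. It meets each of them
along an edge of bounded length which loses at least $\delta$. So its loss is at
least $cm-C$, which proves (a). For (b), apply (a) and~\eqref{eq:holes} at all
scales $2^k\ell$, $k\ge0$.
\end{proof}

Call a time $i$ \emph{clean} if, for every $j\le i$, the region $\Reg(\sigma_j)$
is contained in $B(p_i,R)$ or in $\{\varphi\ge\varphi(p_i)+4\}$. At a clean time,
everything seen so far lies in $\Past(p_i)$.

\begin{lemma}\label{lem:clean}
There is a constant $R\ge10ds_0$ for which the following is $\ell$-likely. Take
any maximal improving path starting in $B(o,\ell)$, with initial level
$\lambda_0$, where $\lambda_0>\ell$ if the target is a point. Then every interval
of length $w=\sqrt\ell$ in $[\lambda_0-\ell/2,\lambda_0]$ contains $\varphi(p_i)$
for some clean time $i$.
\end{lemma}

\begin{proof}
Let $P$ be the subpath of states whose level lies in the interval. It starts in
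$B(o,C\ell)$. By Lemma~\ref{lem:conf} at scale $w$ and a union bound over
starting cubes, its curve meets at most $Aw$ unit cubes. It therefore meets at
most $CAw/K$ cubes of side $K$, where $K$ is a large integer constant and $C$
depends only on $d$.

Call a cube of side $K$ \emph{porous} if $h\ge K$ somewhere in it. Add to the
cubes met by $P$ all connected components of porous cubes that $P$ meets. Given
$\varepsilon>0$, Lemma~\ref{lem:animal} applies to porous cubes once $K$ is large,
by (R4) and~\eqref{eq:holes}. It is thus $\ell$-likely, for all starting cubes,
that these components contain at most $C\varepsilon Aw/K$ cubes in total.

Call a state \emph{small} if $h(p(\sigma))<K$, and \emph{large} otherwise. An
empty ball of radius at least $K$ is covered by porous cubes. So the region of a
large state of $P$ lies within distance $2K$ of one of the components.

Place values $b$ at spacing $40K$ in the middle half of the interval. Call $b$
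\emph{clear} if no large state of $P$ has $I(\sigma)$ meeting $[b-15K,b+15K]$. A
component with $m$ cubes prevents at most $(\sqrt d+2)m$ values from being clear.
We fix $\varepsilon$, and then $K\ge10ds_0$, so that at least $w/(200K)$ values
are clear. States outside $P$ cannot have $I(\sigma)$ meeting $[b-15K,b+15K]$
either. Indeed, if such a state has its level at distance $u\ge w/4$ from $b$,
then $|I(\sigma)|\le4(2\ell+u)^{1/4}<u-15K$ by Lemma~\ref{lem:conf}(b).

For clear $b$, let $P_b$ be the subpath of states with level in $[b-10K,b+10K]$.
Its states are small, so its curve lies in $\{|\varphi-b|\le13K\}$. The curves of
different $P_b$ thus share no unit cube, and one of them meets at most $200AK$
unit cubes. Fix this $b$, and put $R=(200A\sqrt d+2)K$.

By (R2) and (R3), some state $\sigma_i$ has $b\in I(\sigma_i)$. It is small, so it
belongs to $P_b$ and $|\varphi(p_i)-b|\le2K$. Let $j\le i$. If $\sigma_j\in P_b$,
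then $\Reg(\sigma_j)\subset B(p_i,R)$. Otherwise $\lambda(\sigma_j)>b+10K$. Then
$\sigma_j$ is small or $I(\sigma_j)$ misses $[b-15K,b+15K]$. In both cases
$I(\sigma_j)$ lies above $b+6K\ge\varphi(p_i)+4$. So $i$ is clean.
\end{proof}

\subsection{Walks that never look back}

We now fix the gate of Lemma~\ref{lem:funnel} for this $R$. The probability of a
gate is positive and non-decreasing in $\eta$, and we choose $\eta$ at a point
where it is differentiable. Call $x$ \emph{sealed} if there is a gate at $x$ and
all states of the walk from its exit have their regions in $\Fut(x)$. By (R1),
this event is determined by the environment in $\Fut(x)$.

\begin{lemma}\label{lem:seal}
If the target is a direction, the origin is sealed with positive probability.
\end{lemma}

\begin{proof}
Let $N$ be the set of points within distance $1$ of $\Past(0)$. For a large $a$,
let $\Sigma=\partial N\cap B(0,a)$, and let $\Sigma'$ be the
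$\frac25$-neighbourhood of $\Sigma$. It is disjoint from $\Gamma(0)$. Condition on
a gate at $0$, and on every open ball of radius $\frac15$ centred within distance
$\frac15$ of $\Sigma$ containing a site. This event has positive probability. On
it, no empty ball of radius at least $\frac15$ meets $\Sigma$. We realise the
conditioning by resampling $X$ in $\Gamma(0)\cup\Sigma'$, and write $h_X$ for the
function $h$ before resampling.

After the exit, the curve stays above height $10R$. Apart from a number that does
not depend on $a$, the cubes of side $s_0$ that it meets have their
$5s_0$-neighbourhoods unchanged by the resampling. Set these few cubes aside in
the proof of Lemma~\ref{lem:conf}. We obtain a large $\ell_1$, independent of $a$,
such that with probability at least $\frac12$ both of the following hold. Every
state from the exit on has $\|p\|\le C\max(t,\ell_1)$, where $t$ is the height of
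its position $p$. Moreover $h_X(z)\le\max(\|z\|,\ell_1)^{1/2}$ for all $z$.

If $t\ge\ell_1$, the ball $B(p,t/2)$ is not resampled. Then $h(p)<t/5$, and the
region lies in $\Fut(0)$. If $t<\ell_1$, take $a$ much larger than $C\ell_1$ and
$W$, and suppose that an empty ball containing $p$ meets $\Past(0)$. Its radius
exceeds $\frac15$. If the radius exceeds $a/4$, shrink the ball towards $p$ until
it equals $a/4$. The resulting ball lies in $B(0,a)$ and misses $\Sigma$, so it is
disjoint from $N$. It was therefore shrunk, and has radius $a/4$. It then contains
a ball of radius $a/20$ disjoint from $\Gamma(0)\cup\Sigma'$, contradicting the
bound on $h_X$.
\end{proof}

\begin{lemma}[Comparison lemma]\label{lem:compare}
Consider the targets $q=re$ and $e$ in the same environment. Outside an event of
probability $C\ell^C/r+C\exp(-\ell^c)$, the following hold for all states $\sigma$
with position in $B(0,\ell)$, and for all $p,p'$ that are positions of such states
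or the origin.
\begin{enumerate}
\item[(a)] The rule makes the same move at $\sigma$ for both targets.
\item[(b)] The statement $\varphi(p)\le\varphi(p')-3W$ has the same truth value
for both targets. So do the statements that $\Reg(\sigma)$ meets, or is contained
in, $\{\varphi\ge\varphi(p)+4\}$.
\item[(c)] If $p=0$, or if $p$ is the position of a state with region in
$B(p,R)$, then $p$ is sealed for both targets, with the same exit, or for neither.
\end{enumerate}
\end{lemma}

\begin{proof}
We may assume that $r$ exceeds a large power of $\ell$. We prove (a) and (b) in a
larger ball $B(0,C_1\ell)$. It is $\ell$-likely that the regions concerned lie in
$B(0,C\ell)$, and that this ball contains at most $\ell^C$ sites. This event is
invariant under rotations.

(a) A listed hyperplane passes within $C\ell$ of the origin. It can meet the ray
$\{te:t\ge r\}$ only if its unit normal $\nu$ has $|\langle\nu,e\rangle|\le
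C\ell/r$. By isotropy, the expected number of such hyperplanes is at most
$C\ell^C/r$.

(b) On $B(0,C\ell)$, the increments of the two functions $\varphi$ differ by at
most $\delta=C\ell^2/r$. For the target $e$, each statement compares quantities
$F$ with a non-zero constant. Here $F$ is $\varphi(p')-\varphi(p)$, or an extreme
value of $\varphi-\varphi(p)$ on a circumball. Such an $F$ is a positively
homogeneous function of degree one of at most $2d+2$ sites. By polar coordinates,
the tuples in $B(0,C\ell)$ for which $F$ is within $\delta$ of the constant have
Lebesgue measure at most $C\delta\ell^C$. Now apply the Mecke equation.

(c) The two axes at $p$ make an angle $O(\ell/r)$. So the two gates agree unless
a site is within $O(\ell/r)$ of $\partial\Gamma(p)$, or the presence of a gate
changes when $\eta$ varies by $O(\ell/r)$. By the choice of $\eta$, this has
probability $O(\ell/r)$ for fixed $p$. The sites defining $p$ are away from
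$\Gamma(p)$, so the Mecke equation gives the bound $C\ell^C/r$ for all $p$
together. Now suppose that both gates are present. By Lemma~\ref{lem:conf}(b), for
either target, states reached from the exit with loss at least $2\ell$ have their
regions in $\Fut(p)$. The earlier states have positions in $B(0,C_1\ell)$, if
$C_1$ is large, and there (a) and (b) apply.
\end{proof}

By Lemmas~\ref{lem:seal} and~\ref{lem:compare}, we may increase $r_0$ so that
\begin{equation}\label{eq:seal}
\p(x\text{ is sealed})\ge c>0
\end{equation}
for all directions, and for all point targets with $\varphi(x)\ge r_0$.

\subsection{Cutting the walk}

Follow a walk while keeping a reference value, initially $\varphi(p_0)$. A time
$i$ is a \emph{candidate} if it is clean, if $\varphi(p_i)$ is at least $3W$ below
the reference value, and if $\varphi(p_i)\ge r_0$ in the case of a point target.
The reference value is then reset to $\varphi(p_i)$. The \emph{first cut} is the
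first candidate whose position is sealed. Each later cut is the first cut of the
walk started at the exit of the preceding one. Note that
\begin{equation}\label{eq:nest}
\varphi(x')\le\varphi(x)-3W\quad\Longrightarrow\quad
\Past(x)\cup B(x,W)\subset\Past(x'),\quad\Fut(x')\cup B(x',W)\subset\Fut(x).
\end{equation}

\begin{lemma}\label{lem:tail}
For fixed $k$, the following is $\ell$-likely. Every walk starting in $B(o,\ell)$,
followed until its $k$-th cut or its end, has all its regions in $B(o,C\ell)$ and
costs at most $\ell^C$.
\end{lemma}

\begin{proof}
We show that every such walk reaches its first cut, or ends, with loss at most
$\ell$. Lemma~\ref{lem:conf}(b) then bounds the regions, a count of the sites in
$B(o,C\ell)$ bounds the cost, and iteration gives the statement for each $k$. For
a point target we may assume $\lambda_0>\ell$.

Put $w=\sqrt\ell$ and $\varphi_0=\varphi(p_0)$. Consider the sequence of
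candidates without restarting at cuts. The \emph{$m$-th attempt} is the first
candidate whose value $\varphi_m$ of $\varphi$ is at most $\varphi_{m-1}-w$. By
Lemma~\ref{lem:clean}, some clean time $i$ has
$\varphi(p_i)\in[\varphi_{m-1}-3w,\varphi_{m-1}-2w]$. The last candidate up to
time $i$ has value less than $\varphi(p_i)+3W$. So the $m$-th attempt occurs by
time $i$, and $\varphi_m\ge\lambda(\sigma_i)\ge\varphi_{m-1}-4w$. Hence at least
$M=\lfloor w/10\rfloor$ attempts occur before the loss reaches $\ell/2$.

An attempt at position $x$ \emph{fails visibly} if the next attempt exists, and
either there is no gate at $x$, or some state from the exit up to the next attempt
has a region not contained in $\Fut(x)$. In that case $x$ is not sealed. Let
$f_m(\sigma)$ count the starting states in $B(o,\ell)$ whose $m$-th attempt is at
$\sigma$ and whose earlier attempts all failed visibly. By cleanness, (R1)
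and~\eqref{eq:nest}, it is determined by the environment in $\Past(p(\sigma))$.
So~\eqref{eq:mecke} and~\eqref{eq:seal} give
\[
\E\sum_\sigma f_{m+1}(\sigma)\le(1-c)\,\E\sum_\sigma f_m(\sigma),
\qquad\text{whence}\qquad
\E\sum_\sigma f_M(\sigma)\le C\ell^d(1-c)^{M-1}.
\]
It is thus $\ell$-likely that every walk has an attempt $m<M$ which does not fail
visibly. A state after attempt $m+1$ has level $\varphi_m-u$ with $u\ge w$. By
Lemma~\ref{lem:conf}(b), on its region
$\varphi\le\varphi_m-u+4(2\ell+u)^{1/4}<\varphi_m-R$. So the position of attempt
$m$ is sealed, and the first cut occurs no later.
\end{proof}

Let $\Q_x$ be the law of the environment given that $x$ is sealed. Under $\Q_x$ we
run the walk from the exit at $x$. This walk and its cuts are determined by the
environment in $\Fut(x)$.

\begin{lemma}[Renewal lemma]\label{lem:renew}
Consider the walk under $\Q_x$, or the walk of Theorem~\ref{thm:clt} under $\p$.
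Condition on its first cut, at position $x'$ say, and on the environment in
$\Past(x')$. Then the environment in $\Fut(x')$ is distributed as under $\Q_{x'}$.

Moreover, let $F_x$ be events determined by the environment in $\Fut(x)$. Under
$\p$, the probability that some walk starting in $B(o,N)$ has its first cut at a
position $x'$ for which $F_{x'}$ holds is at most $CN^d\sup_x\Q_x(F_x)$.
\end{lemma}

\begin{proof}
Let $\sigma$ be a state with position $x'$. The event that the walk has a
candidate at $\sigma$ is determined by the environment in $\Past(x')$. Suppose
that it does, and that $x'$ is sealed. By Lemma~\ref{lem:funnel}, all later
regions lie in $B(x',W)\cup\Fut(x')$. Let $x''$ be the position of an earlier
candidate. By~\eqref{eq:nest}, $x''$ is sealed if and only if it has a gate and
the states from its exit up to $\sigma$ have their regions in $\Fut(x'')$. This
condition is determined by the environment in $\Past(x')$. The same applies to
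$x''=x$ under $\Q_x$.

Thus the event that the first cut is at $\sigma$ (and, in the case of $\Q_x$, that
$x$ is sealed) is the intersection of $\{x'\text{ is sealed}\}$ with an event
determined by the environment in $\Past(x')$. Both claims now follow
from~\eqref{eq:mecke}. For the second, we sum over the starting states, whose
expected number is $CN^d$.
\end{proof}

\subsection{The cost of one query}

Let $\kappa$ be the number of cuts, and let $x_1,x_2,\dots$ be their positions. If
$\kappa<\infty$, let $x_{\kappa+1}$ be the final position. Put $x_0=p_0$ under $\p$
and $x_0=x$ under $\Q_x$. For $k\le\kappa$, let
$\Delta_k=\varphi(x_k)-\varphi(x_{k+1})$, and let $T_k$ be the cost of the walk
from $x_k$ to $x_{k+1}$. Under $\Q_x$ we use $T_k$ only for $k\ge1$. Set both to
zero for $k>\kappa$. Let $\cG_k$ be generated by the first $k$ cuts and the
environment in $\Past(x_k)$; on $\{\kappa<k\}$ it contains the whole environment.
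Then $T_k$ and $\Delta_k$ are $\cG_{k+1}$-measurable. Iterating
Lemma~\ref{lem:renew} shows that, given $\cG_k$, the environment in $\Fut(x_k)$
has law $\Q_{x_k}$. This environment determines $\Delta_k,\Delta_{k+1},\dots$ and
$T_{k+1},T_{k+2},\dots$. It need not determine $T_k$, since the route through the
$k$-th gate depends on the past.

Write $\E_\infty$ for expectation under $\Q_0$ when the target is a direction. In
that case $\kappa=\infty$. Let $\omega_k$ consist of $x_{k+1}-x_k$ and the
environment in $\Fut(x_k)\cap\Past(x_{k+1})$, translated by $-x_k$. The $\omega_k$
are independent and identically distributed. The variable $\Delta_k$ is a function
of $\omega_k$, and $T_k$ is a function of $(\omega_{k-1},\omega_k)$, because the
walk from exit $k-1$ to cut $k+1$ has its regions in
$\Fut(x_{k-1})\cap\Past(x_{k+1})$. All moments are finite by
Lemma~\ref{lem:tail}. We define
\begin{equation}\label{eq:mu}
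\mu=\frac{\E_\infty T_1}{\E_\infty\Delta_1},\qquad Y_k=T_k-\mu\Delta_k,\qquad
V_m=\E_\infty(Y_1+\dots+Y_m)^2.
\end{equation}
For a direction, $(Y_k)_{k\ge1}$ is stationary, centred and $1$-dependent. Hence
$v^2=\lim_mV_m/(m\,\E_\infty\Delta_1)$ exists.

\begin{lemma}\label{lem:moments}
Fix $m$. Under $\Q_x$, the variables $\|x_1-x_0\|$ and $Y_1,\dots,Y_m$ exceed
$\ell$ in absolute value with probability at most $C\exp(-\ell^c)$. For a point
target with $\varphi(x)=r$, the first two moments of $\Delta_0$ and of
$Y_1+\dots+Y_m$ differ from their values under $\E_\infty$ by at most
$\varepsilon(r):=Cr^{-1}\log^Cr$.
\end{lemma}

\begin{proof}
The tail bounds follow from Lemma~\ref{lem:tail} and~\eqref{eq:seal}. For the
second claim take $x=0$ and $q=re$, and let $\ell$ be a large power of $\log r$.
Apply Lemma~\ref{lem:tail} to the direction $e$, and Lemma~\ref{lem:compare} at
scale $C\ell$. Outside an event of probability $\varepsilon(r)$, the origin is
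sealed for both targets or for neither, and the two walks have the same states and
cuts up to cut $m+1$. Their $T_k$ then agree, and their $\Delta_k$ differ by
$O(\ell^2/r)$. We conclude by~\eqref{eq:seal} and the tail bounds.
\end{proof}

Write $r_k=\varphi(x_k)$. For a point target and $1\le k\le\kappa$, these numbers
are $3W$-separated and at least $r_0$. So, for $N\ge2$,
\begin{equation}\label{eq:bias}
|\E[Y_{k+1}\mid\cG_k]|\le\varepsilon(r_k),\qquad
\sum_{1\le k\le\min(\kappa,N)}\varepsilon(r_k)\le C\log^CN.
\end{equation}
For a direction, the conditional means vanish.

\begin{proof}[Proof of Theorem~\ref{thm:clt}]
We have $T-\mu(\varphi(x_0)-\varphi(x_{\kappa+1}))=\sum_{k\ge0}Y_k$. The variables
$\varphi(x_0)-L$ and $\varphi(x_{\kappa+1})$ have bounded moments by (R2)
and~\eqref{eq:holes}. So does each fixed $Y_k$, by Lemma~\ref{lem:tail}. Since
$\kappa\le\varphi(x_0)$, the estimate for $\E\,T$ follows from~\eqref{eq:bias}.

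The martingale with increments $\Delta_k-\E[\Delta_k\mid\cG_k]$ has second moment
$O(L)$. Also $\E[\Delta_k\mid\cG_k]=\E_\infty\Delta_1+O(\varepsilon(r_k))$ for
$1\le k\le\kappa$. As $\sum_k\Delta_k=L+O(1)$ in probability, we get
$\kappa/L\to1/\E_\infty\Delta_1$ in probability.

Fix $m\ge2$, and let $U_j=Y_{jm+1}+\dots+Y_{jm+m-1}$ for $j\ge1$. This variable is
$\cG_{(j+1)m}$-measurable. Given $\cG_{jm}$, with $jm\le\kappa$, it has mean
$O(\varepsilon(r_{jm}))$, variance $V_{m-1}+O(\varepsilon(r_{jm}))$ and bounded
fourth moment. The conditional variances of $U_j/\sqrt L$ thus sum to a quantity
converging in probability to $V_{m-1}/(m\,\E_\infty\Delta_1)$, and the Lindeberg
condition holds. By the martingale central limit theorem
\cite[Corollary~3.1]{HH80}, $\sum_jU_j/\sqrt L$ converges to the centred normal
law with that variance.

The omitted terms $Y_{jm}$, centred given $\cG_{jm-1}$, are martingale differences.
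Their sum has second moment at most $CL/m$, with $C$ independent of $m$, and the
centring is negligible by~\eqref{eq:bias}. Letting $L\to\infty$ and then
$m\to\infty$ proves the limit law.

Suppose finally that the cost is an integer, and work with a direction. Condition
on all $\omega_k$ with $k$ odd. For even $k\ge2$, the sums $Y_k+Y_{k+1}$ become
independent of each other and of the remaining terms. Modulo $1$, each equals
$-\mu\Delta_k$ plus a constant. The law of $\Delta_k$ has no atoms, since a Poisson
process almost surely has no position at a given height. So each sum has
conditional variance at least
$\min_{a\in[0,1]}\E_\infty\dist(\mu\Delta_1-a,\mathbb Z)^2>0$. Hence
$V_m\ge c(m-2)$, and $v>0$.
\end{proof}

\section{Bounding the cost of every query}\label{sec:worst}

\subsection{All starting states for one target}

\begin{proposition}\label{pro:conc}
Fix a target, a point $o$ and a large $N$. With probability at least
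$1-\exp(-\log^2N)$, every walk starting in $B(o,N)$ satisfies the following.
\begin{enumerate}
\item[(a)] If its first $j$ steps have loss $u\le N$, they cost
$\mu(\varphi(p_0)-\varphi(p_j))\pm(1+\sqrt u)\log^CN$.
\item[(b)] If the target is a point $q$ with $\varphi(p_0)\le N$, all positions lie
within distance $(1+\sqrt{\varphi(p_0)})\log^CN$ of the segment $[p_0,q]$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\ell$ be a large power of $\log N$. By Lemma~\ref{lem:conf}, the parts of the
walks in question stay in $B(o,CN)$. Apply Lemma~\ref{lem:tail} at every point of
a unit net of this ball. Then every piece between consecutive cuts, as well as the
first and the last piece, has diameter at most $C\ell$ and cost at most $\ell^C$.
So it suffices to prove the estimates at cuts. By the second part of
Lemma~\ref{lem:renew}, we may do so under $\Q_x$ for a fixed $x$.

(a) A loss of $u$ allows at most $C(u+\ell)$ cuts. The variables
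$Y_{k+1}-\E[Y_{k+1}\mid\cG_k]$ form one martingale difference sequence for even
$k$, and another for odd $k$. By Lemma~\ref{lem:moments}, we may truncate the $Y_k$
at $\ell$. Azuma's inequality and~\eqref{eq:bias} then give
$|Y_1+\dots+Y_m|\le\ell^C\sqrt m$ for all $m\le CN$, with the required probability.

(b) Let $\nu_k=(x_k-q)/r_k$ for $k\le\kappa$, and keep $\nu_k$ constant afterwards.
Then $\|\nu_{k+1}-\nu_k\|\le2\|x_{k+1}-x_k\|/r_k$. Replace this increment by zero
when $\|x_{k+1}-x_k\|>\ell$, which changes nothing outside an event of negligible
probability. The law $\Q_{x_k}$ is invariant under the isometries fixing the line
through $x_k$ and $q$ pointwise. So the conditional mean of the increment is
parallel to $\nu_k$. Its norm is at most $2\ell^2/r_k^2$, because
$\langle\nu_{k+1}-\nu_k,\nu_k\rangle=-\frac12\|\nu_{k+1}-\nu_k\|^2$.

By separation, $\sum_{k:r_k\ge2^i}r_k^{-2}\le C2^{-i}$. For each $i$, apply Azuma's
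inequality, with the predictable bounds $4\ell/r_k$, up to the first cut with
$r_k<2^i$. This gives $\|\nu_k-\nu_0\|\le\ell^C/\sqrt{r_k}$ for all $k\le\kappa$.
Hence $x_k$ is within distance $\ell^C\sqrt{r_k}$ of $[x_0,q]$.
\end{proof}

\subsection{All targets: Proof of Theorem~\ref{thm:all}}

A linear rule may have very small cells of targets on which its behaviour is
constant, so a net of targets need not produce every walk. We show instead that
every walk is made of a few pieces of walks towards a nearby point of the net.

We first work with the Poisson process. Assume $0\in\cD$, and let $B$ be the ball
about $0$ whose radius is twice the diameter of $\cD_n$. Cover $B$ by cubes of side
$\log n$. Outside an event of probability $\exp(-c\log^2n)$, we have $h<\log n$ on
these cubes, and each contains at most $\log^Cn$ positions. Every step taken there
has length and cost at most $\log^Cn$. Choose an $n^{-3}$-net of $\cD_n$ of
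polynomial size, and apply Proposition~\ref{pro:conc} with $N=n$ to each of its
points.

Fix a point $q^*$ of the net. Call a state \emph{critical} if one of its listed
hyperplanes passes within $n^{-3}$ of $q^*$. Call a cube critical if $h<\log n$ on
it and it contains the position of a critical state. This event depends only on
the environment within distance $2\log n$ of the cube. By~\eqref{eq:holes}, the
expected number of listed hyperplanes of states with position in a unit cube is
finite. A fixed hyperplane passes within $n^{-3}$ of $q^*+z$ for a fraction
$O(n^{-3})$ of the vectors $z\in[0,1]^d$. Averaging over these translations shows
that a cube is critical with probability at most $Cn^{-3}\log^dn$.

The probability that $\lceil\log n\rceil$ cubes at mutual distances more than
$4\log n$ are all critical, summed over all choices of the cubes, is therefore at
most $(Cn^{-2})^{\log n}$. So, for every $q^*$, there are at most $\log^Cn$
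critical states in $B$.

Now let $q\in\cD_n$ be within $n^{-3}$ of $q^*$, and let $p(\sigma)\in\cD_n$. At a
state that is not critical, the rule acts in the same way for $q$ and $q^*$. The
walk from $\sigma$ to $q$ repeats no state. While it stays in $B$, it therefore
consists of at most $\log^Cn$ initial segments of walks towards $q^*$, separated by
single steps. Apply Proposition~\ref{pro:conc}(b) to these segments in turn. We
find that the whole walk stays within distance $(1+\sqrt L)\log^Cn$ of
$[p(\sigma),q]$, and in particular stays in $B$. Its final position is within
$\log n$ of $q$. Summing Proposition~\ref{pro:conc}(a) over the segments gives
$T=\mu L\pm(1+\sqrt L)\log^Cn$.

It remains to pass to $X_n$. The event $|X\cap\cD_n|=n$ has probability at least
$c/\sqrt n$, and given this event $X\cap\cD_n$ is distributed as $X_n$. So our
conclusions hold conditionally, with probability at least $1-1/n$. By (R4),
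$\DT(X)$ and $\DT(X\cap\cD_n)$ have the same states and views at positions in
$\cD_n$ farther than $2\log n$ from the boundary. If $p(\sigma)$ and $q$ are as in
the theorem and $C$ is large enough, then by convexity all positions of the walk
are of this kind. The two walks thus coincide. \qed

\section{The simplex method: Proof of Theorem~\ref{thm:lp}}\label{sec:lp}

Scale the $a_i$ to the sphere of radius $\rho=(n/|S^d|)^{1/d}$, which does not
affect the rules. Replace them by a Poisson process of intensity $1$, indexed in
the order of independent uniform marks. All failure probabilities in the final
argument will be smaller than any power of $n$. We may therefore condition on there
being $n$ points, as in Section~\ref{sec:worst}.

We may assume that no cap of geodesic radius $\log n$ is empty. The vertices of the
feasible polytope then correspond to \emph{bases}, which are sets of $d+1$ sites on
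the boundary of an empty cap. The centre of this cap lies in the direction of the
vertex, and we call it the position of the basis. Let $\psi$ be its geodesic
distance to $\rho\mathbf c$. A pivot moves the position by at most $2\log n$, and
the optimal basis has $\psi\le\log n$. We may also assume that every cap of radius
$t\ge1$ contains at most $t^d\log^Cn$ positions.

Label the sites of a basis $a_0,\dots,a_d$, and write $\mathbf c=\sum_iy_ia_i$.
Releasing constraint $i$ moves the vertex along the vector $u_i$ defined by
$\langle a_j,u_i\rangle=-\delta_{ij}$. This is improving if and only if $y_i<0$.
Among the improving indices, Random-Edge picks a uniform one and Bland's rule picks
the one with the smallest mark. Dantzig's rule minimises $y_i$, and steepest edge
minimises $y_i/\|u_i\|$.

\subsection{Local comparison with a flat walk}

Put $\gamma=1/(2d)$ and $\ell=\lfloor\rho^\beta\rfloor$, where $\beta>0$ is a small
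constant. Let $C_2$ be a large constant. Call a point $o$ of the sphere
\emph{regular} if the following holds for every basis with position within
distance $1$ of $o$ and cap of radius at most $\log n$. The method makes $\ell$
further pivots from this basis, their caps all lie within distance $C_2\ell$ of
$o$, and together they decrease $\psi$ by $\ell/\mu\pm\ell^{2/3}$. This event depends
only on the sites, marks and seeds within distance $C_2\ell$ of $o$.

\begin{lemma}\label{lem:regular}
A point $o$ at distance at least $\rho^\gamma$ from $\pm\rho\mathbf c$ is regular
with probability at least $1-C\ell^C\rho^{-\gamma/4}$, where the exponent $C$ does
not depend on $\beta$.
\end{lemma}

\begin{proof}
Take coordinates in which $o=(0,\rho)$ and $\mathbf c=(e\sin\theta,\cos\theta)$.
Then $|\cot\theta|/\rho\le C\rho^{-\gamma}$. Project stereographically from $-o$ to
the tangent space at $o$. The image $b_i$ of $a_i$ satisfies
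\[
a_i=\frac{\big(b_i,\ \rho(1-k_i)\big)}{1+k_i},\qquad k_i=\frac{\|b_i\|^2}{4\rho^2}.
\]
In $B(0,2C_2\ell)$, the projected sites form a Poisson process of intensity
$1+O(\ell^2/\rho^2)$. We may couple it to agree there with $X$, except with
probability $O(\ell^{d+2}/\rho^2)$. Empty caps project to empty balls. So bases
correspond to Delaunay simplices, to which we give the same marks and seeds. A basis
whose simplex has circumcentre $p$ has $\psi=\rho\theta-\langle p,e\rangle+O(1)$,
since $\ell^2\le\rho^\gamma$.

Apply Proposition~\ref{pro:conc}(a) with $N=\ell^2$ to the flat walk in direction
$e$. With probability at least $1-1/\rho$, its first $\ell$ steps from any start in
$B(0,2)$ advance by $\ell/\mu+O(\sqrt\ell\log^C\ell)$. By Lemma~\ref{lem:conf}(b),
their regions lie in $B(0,C_2\ell/2)$ if $C_2$ is large. It remains to show that the
two rules make the same choices at all simplices there.

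Let $M$ be the matrix with columns $(b_i,1)$. The $i$-th row of $M^{-1}$ represents
the $i$-th barycentric coordinate. Let $g_i$ be the gradient of this coordinate, so
that $1/\|g_i\|$ is an altitude of the simplex. By the Mecke equation, some simplex
on sites of $B(0,C_2\ell)$ has an altitude less than $\delta$ with probability at
most $C\ell^C\delta$. Outside an event of probability $C\ell^C\rho^{-\gamma/4}$, we
therefore have $\|M^{-1}\|\le\rho^{\gamma/4}$ for all these simplices.

Divide the last coordinate of the $a_i$ and of $\mathbf c$ by $\rho$. The matrix with
columns $a_i$ becomes $M+O(\ell^3/\rho^2)$, whose inverse is $M^{-1}+O(1/\rho)$. The
vector $\mathbf c$ becomes $\sin\theta\cdot(e,O(\rho^{-\gamma}))$. Hence
$\|u_i\|=\|g_i\|+O(\rho^{\gamma/4-1})$. Since $\|g_i\|\ge c/\ell$, we obtain
\[
\frac{y_i}{\sin\theta}=\langle g_i,e\rangle+O(\rho^{-3\gamma/4}),\qquad
\frac{y_i}{\|u_i\|\sin\theta}=\frac{\langle g_i,e\rangle}{\|g_i\|}
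+O(\ell\rho^{-3\gamma/4}).
\]
The main terms are exactly the quantities used by (V1)--(V4) for the direction $e$.
So the choices agree unless $|\langle g,e\rangle|\le C\ell\rho^{-3\gamma/4}$ for one
of the vectors $g=g_i$, $g_i-g_j$ or $g_i/\|g_i\|-g_j/\|g_j\|$, with $i\ne j$. The
inner products of these vectors with $b_i-b_j$ are $1$, $2$ and
$1/\|g_i\|+1/\|g_j\|$. Each therefore has norm at least $c\rho^{-\gamma/4}/\ell$. By
isotropy, the probability that any choice differs is at most
$C\ell^C\rho^{-\gamma/2}$.
\end{proof}

\subsection{Counting the pivots}

Take a $1$-net of the sphere with bounded density. Call a basis \emph{regular} if its
position is within distance $1$ of a regular point of the net. At most
$\sqrt\rho\,\log^Cn$ bases have their position within distance $\rho^\gamma+1$ of
$\pm\rho\mathbf c$. In counting the other irregular bases we may use
Lemma~\ref{lem:regular}.

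Put $\Lambda=\ell^{d+1}$. Choose $\beta$ so small that the expected number of
irregular net points in a cap of radius $\Lambda$, outside the two polar caps of
radius $\rho^\gamma$, is at most $\rho^{-\gamma/8}$. Regularity is independent at
points more than $2C_2\ell$ apart. So the probability that such a cap contains
$\log n$ irregular points at mutual distances more than $2C_2\ell$ is at most
$\rho^{-(\gamma/8)\log n}$. By a union bound, every cap of radius $\Lambda/2$
contains at most $\ell^d\log^Cn$ irregular bases outside the polar zones.

Consider a run of $T$ pivots from any vertex $x$ to the optimum. Split it as follows:
from a regular basis take a round of $\ell$ pivots, and from any other basis take a
single pivot. Any $\Lambda/(4\log n)$ consecutive pivots stay in a cap of radius
$\Lambda/2$, and no basis is repeated. So the number $T'$ of single pivots satisfies
\[
T'\le\Big(1+\frac{CT\log n}{\Lambda}\Big)\ell^d\log^Cn+\sqrt\rho\,\log^Cn
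\le\Big(\frac T\ell+\sqrt\rho\Big)\log^Cn.
\]
Summing the changes in $\psi$ over the rounds and the single pivots gives
\[
\rho\,\theta(x)=(T-T')\big(1/\mu+O(\ell^{-1/3})\big)+O\big((T'+1)\log n\big)
=\frac T\mu+O\big(T\ell^{-1/3}+\rho^{2/3}\big).
\]
Since $\theta(x)\le\pi$, it follows first that $T=O(\rho)$, and then that
$T=\mu\rho\,\theta(x)+O(\rho^{1-\beta/3})$. \qed

\end{document}
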